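\documentclass[12pt,leqno]{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{str}[thm]{Strategy}

\newcommand{\G}{{\cal G}}
\newcommand{\Sys}{{\cal S}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\work}{\operatorname{work}}
\newcommand{\fil}{\operatorname{fill}}
\newcommand{\eps}{\varepsilon}
\newenvironment{pf}{\noindent Proof:\ }{\hfill$\Box$\bigskip}

\begin{document}

\title{Sparsest LU Factorizations of M--matrices\\ Are Hard to Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nonsingular or irreducible M--matrix can be factored into triangular
M--matrices after any symmetric permutation, and the permutation determines how
sparse the factors are. For symmetric patterns with a bounded number of nonzeros
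in each row, Agrawal, Klein and Ravi find a permutation which is within a
polylogarithmic factor of the best. We show that, unless P $=$ NP, no such
guarantee is possible for nonsymmetric patterns. For matrices of order $n$ it is
NP--hard to approximate the least number of nonzeros in the factors, or the
least operation count, within $n^{1/4-\eps}$, and the least fill within
$n^{1/2-\eps}$. Even with at most four nonzeros in each row and column, it is
NP--hard to tell whether $n^{1+\eps}$ nonzeros suffice or $n^{6/5-\eps}$ are
needed. In the other direction, we approximate the least number of nonzeros
within $O(\sqrt n\log^2n)$ in polynomial time.
\end{abstract}

\section{Introduction}

Fiedler and Pt\'ak, \cite{FP}, proved that a nonsingular M--matrix is the
product of a lower and an upper triangular M--matrix, and Kuo, \cite{K},
obtained the same conclusion for irreducible singular M--matrices. Varga and
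Cai, \cite{VC}, and McDonald and Schneider, \cite{MS}, treated the reducible
singular case. The latter paper reads off from the directed graph of $A$ the
least block structure that the factors can have when the order of the rows and
columns is given.

In this paper the order is free, and we ask for the permutation matrix $P$ for
which the factors of $PAP^T$ are sparsest. No cancellation occurs in the
elimination of an M--matrix, so this is exactly the ordering problem of sparse
Gaussian elimination with diagonal pivots. It has three usual objectives: the
{\em size} (the number of nonzeros in $L+U$), the {\em work} (the number of
multiplications and divisions), and the {\em fill} (the number of nonzeros
created).

Heuristics for choosing sparse pivots go back to Markowitz, \cite{Ma}. Rose and
Tarjan, \cite{RT}, showed that exact minimization of fill is NP--hard (see also
Gilbert, \cite{Gi}). Yannakakis, \cite{Y}, showed this for symmetric patterns,
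and Luce and Ng, \cite{LN}, did the same for the operation count. For symmetric
patterns there are nevertheless good approximations. If each row has at most $d$
nonzeros, Agrawal, Klein and Ravi, \cite{AKR}, approximate the size within
$O(\sqrt d\log^4n)$. For bounded $d$ the work and the fill also have
polylogarithmic approximations, \cite{AKR}, \cite{NSS}.

The lower bounds on approximation which we know for nonsymmetric patterns are
those inherited from the symmetric case. There is no polynomial time
approximation scheme unless P $=$ NP, \cite{CS}, and no constant factor for the
size under the Small Set Expansion Conjecture, \cite{W}. (See \cite{Bo} for recent
constant factor hardness of treewidth and related parameters.) These results
leave room for a nonsymmetric counterpart of \cite{AKR}. We show that there is
none unless P $=$ NP: the best ratio attainable in polynomial time is then a
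power of $n$.

The sections are arranged as follows. Section 2 contains the definitions and the
passage from matrices to graphs.

In Section 3 we introduce an ordering problem on objects which we call gates,
and show in Theorem \ref{gates} that it is NP--complete.

In Section 4 we turn a system of gates into an irreducible M--matrix. Theorem
\ref{exist} shows that a solvable system gives sparse factors. Theorem
\ref{minim} shows that an unsolvable system forces much denser factors, whatever
the permutation. Together they give our main result, Theorem \ref{main}: the size
and the work are NP--hard to approximate within $n^{1/4-\eps}$. The reduction
creates this gap directly and uses no probabilistically checkable proofs.

In Section 5 we pass to matrices with at most four nonzeros in each row and
column. By Theorem \ref{sparse}, it is NP--hard even to recognize, with a
polynomial margin of error, those which have factors of almost linear size.

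In Section 6 we consider the fill, for which Theorem \ref{fill} raises the
exponent to $1/2$.

In Section 7 we give a strategy for choosing $P$, and prove in Theorem
\ref{approx} that its size is within $O(\sqrt n\log^2n)$ of the minimum for
every pattern.

The results concern graphs, so they apply to any sparse elimination with
diagonal pivots in which cancellation is ignored. The lower bounds also cover
threshold pivoting (Remark \ref{pivot}). We do not determine the exact exponent
for the size, which we place between $1/4$ and $1/2$, and we do not treat
completely unrestricted off--diagonal pivots.

\section{Definitions}

We write $\langle n\rangle=\{1,\ldots,n\}$. An {\em M--matrix} is a matrix
$\lambda I-N$, where $N$ is nonnegative and $\lambda$ is at least the spectral
radius of $N$. All constants implied by $O(\cdot)$ are absolute.

Our graphs are directed and have no loops. The graph $\G(A)$ of a matrix $A$ of
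order $n$ has vertex set $\langle n\rangle$ and an arc $(i,j)$ whenever $i\ne j$
and $a_{ij}\ne0$. A vertex $u$ has {\em access} to $v$ if there is a path from
$u$ to $v$. The {\em classes} of a graph are its strongly connected components.
A set of vertices is {\em complete} if any two of its members are joined by arcs
in both directions.

Let $\Gamma$ be a graph with $n$ vertices and $m$ arcs, and let $\pi$ be an
{\em ordering}, that is, a linear order of its vertices. A path is {\em low} if
each of its interior vertices precedes both of its ends. Following \cite{RT},
the {\em filled graph} $\Gamma_\pi$ has an arc $(u,v)$ whenever $u\ne v$ and
there is a low path from $u$ to $v$. Let $c(v)$ be the number of vertices $u$
after $v$ such that $(u,v)$ is an arc of $\Gamma_\pi$. Let $r(v)$ be the number
of vertices $w$ after $v$ such that $(v,w)$ is an arc of $\Gamma_\pi$. We put
\[
\size(\pi)=n+\sum_v\bigl(c(v)+r(v)\bigr),\qquad
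\work(\pi)=\sum_v c(v)\bigl(r(v)+1\bigr),
\]
\[
\fil(\pi)=\size(\pi)-n-m .
\]
The minima over all orderings are denoted by $\size(\Gamma)$, $\work(\Gamma)$
and $\fil(\Gamma)$. For a matrix $A$ we write $\size(A)=\size(\G(A))$, and so on.

The following known fact shows that these are the true counts for M--matrices.

\begin{lem}\label{pattern}
Let $A$ be a nonsingular or irreducible M--matrix, let $\pi$ be an ordering of
$\Gamma=\G(A)$, and let $P$ be the corresponding permutation matrix. Then
$PAP^T=LU$ with lower and upper triangular M--matrices $L$ and $U$. In every such
factorization the off--diagonal nonzeros of $L+U$ correspond exactly to the arcs
of $\Gamma_\pi$.
\end{lem}

\begin{pf}
Existence is proved in \cite{FP} and \cite{K}. We may assume that $P=I$. The
proper principal minors of $A$ are positive, \cite[Chapter 6]{BP}, so $l_{kk}>0$
and $u_{kk}>0$ for $k<n$. Let $i\neq j$ and $k=\min(i,j)$. Then
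\[
l_{ik}u_{kj}=a_{ij}-\sum_{h<k}l_{ih}u_{hj}.
\]
The left side is a positive multiple of the $(i,j)$ entry of $L+U$. On the
right, $a_{ij}\le0$ and every term of the sum is nonnegative. So that entry is
nonzero if and only if $a_{ij}\ne0$ or $l_{ih}u_{hj}\ne0$ for some $h<k$.
Splitting a low path at its last interior vertex in $\pi$ shows that the arcs of
$\Gamma_\pi$ satisfy the same recursion.
\end{pf}

Let $N$ be the adjacency matrix of a strongly connected graph $\Gamma$, and let
$D$ be the diagonal matrix of its row sums. Then $D-N$ is a singular irreducible
M--matrix, $I+D-N$ is a nonsingular one, and both have graph $\Gamma$. It
therefore suffices to construct graphs. Our hardness results hold for singular
and for nonsingular matrices alike.

\begin{exa}\label{eg}
{\em Let
\[
A=\left[\begin{array}{rrrr}1&-1&0&0\\0&1&-1&0\\0&0&1&-1\\0&0&0&1\end{array}\right],
\qquad
B=\left[\begin{array}{rrrr}2&-1&-1&0\\-1&2&0&-1\\0&0&1&0\\0&0&0&1\end{array}\right].
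\]
For $A$, the $(1,4)$ entry fills exactly when both $2$ and $3$ precede both $1$
and $4$. To avoid this we must keep one of $2$ and $3$ for later, and we may
choose which. For $B$, the first of $1$ and $2$ to be eliminated causes fill
unless its private neighbor has already gone. Our constructions are large
versions of these two effects: one offers a choice, and the other makes a block
wait.}
\end{exa}

\begin{rem}\label{pivot}
{\em Threshold pivoting with parameter $0<\theta\le1$ accepts any pivot whose
modulus is at least $\theta$ times the largest modulus in its column. Let
$A=I-\delta N$, where $N$ is the adjacency matrix of $\Gamma$ and
$\delta=\theta/(8n)$. Expanding in walks shows that every Schur complement of a
principal submatrix of $A$ differs from the identity by at most
$\sum_{k\ge1}n^{k-1}\delta^k\le\theta/4$ in each entry. So only diagonal pivots
are ever accepted. Our lower bounds thus hold also for independent row and column
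permutations, as long as the pivots pass such a test.}
\end{rem}

\section{Orderings of Gates}

\begin{defi}\label{system}
{\em A {\em gate system} $\Sys$ consists of a finite set of {\em gates} and a
nonempty set of {\em rules}. Each gate has a {\em type} in
$\mathbb Z_6$. It is a {\em source} if its type is even and a {\em sink} if its
type is odd. Its {\em level} is its type modulo $3$.

A rule has two {\em inputs}, of types $j$ and $j+3$ for some $j$. It has one or
two {\em outputs}, of distinct types chosen from $j+1$ and $j+4$. Thus the inputs
are a source and a sink of the same level, called the level of the rule. The
outputs are a source, a sink, or one of each, of the next level modulo $3$.

A linear order of the gates {\em obeys} a rule if some input precedes some
output. The system is {\em solvable} if some order obeys all its rules.}
\end{defi}

We write $\{\mbox{inputs}\}\Rightarrow\{\mbox{outputs}\}$ for a rule. Rules with
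one output are the AND/OR precedence constraints of \cite{MSS}, which are easy to
solve. Rules with two outputs make the problem hard, as one would expect from the
classification of ordering constraints in \cite{BK}. We need the restriction on
types, so we give a direct proof.

\begin{thm}\label{gates}
It is NP--complete to decide whether a gate system is solvable. This remains so
if all rules with two outputs have level $0$.
\end{thm}

\begin{pf}
Membership in NP is clear. Take an instance of 3--SAT. Using a new variable $w$
each time, replace a clause $x\vee y\vee z$ of three positive literals by
$(x\vee y\vee\bar w)\wedge(w\vee z)$, and treat three negative literals in the
same way with signs reversed. Every clause now has at most two positive and at
most two negative literals.

At level $0$ take a source $a$ and a sink $b$. At level $1$ take a source $g_x$
and a sink $g_{\bar x}$ for each variable $x$, and also a source $f^+$ and a sink
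$f^-$ which stand for the constant false. Padding with $f^+$ and $f^-$, we
represent each clause $C$ by two sources $p_1,p_2$ and two sinks $q_1,q_2$ of
level $1$. At level $2$ take a source $C^+$ and a sink $C^-$ for each clause $C$.
The rules are
\begin{description}
\item[(i)] $\{a,b\}\Rightarrow\{g_x,g_{\bar x}\}$ for each variable $x$;
\item[(ii)] $\{a,b\}\Rightarrow\{f^+\}$ and $\{a,b\}\Rightarrow\{f^-\}$;
\item[(iii)] $\{p_1,q_1\}\Rightarrow\{C^+\}$ and
$\{p_2,q_2\}\Rightarrow\{C^-\}$ for each clause $C$;
\item[(iv)] $\{C^+,C^-\}\Rightarrow\{a\}$ and $\{C^+,C^-\}\Rightarrow\{b\}$ for
each clause $C$.
\end{description}

Given a satisfying assignment, list first the gates of the true literals. Next,
for each clause, list one of $C^+,C^-$ whose rule in (iii) has a true input. Then
list $a$ and $b$, then the remaining gates of level $1$, and then the remaining
gates of level $2$. This order obeys every rule.

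Conversely, suppose that an order obeys every rule, and let $E$ be the set of
gates which precede both $a$ and $b$. By (i) and (ii), $E$ contains neither a
pair $g_x,g_{\bar x}$ nor a constant. By (iv), it contains $C^+$ or $C^-$ for
each clause $C$. By (iii), it then contains the gate of a literal of $C$. So the
literals whose gates lie in $E$ extend to a satisfying assignment.
\end{pf}

\section{LU Factorizations with Few Nonzeros}

In this section we attach to a gate system a graph in which a violated rule is
expensive. Since the size counts the original entries too, the graph must be
sparse while the penalties are large. We arrange this by indexing the vertices
by a few of six coordinates. The cost of a low path then depends on how many
coordinates it allows to change.

\begin{defi}\label{template}
{\em The {\em template} of a gate system $\Sys$ is the following graph. Its
nodes are the gates, together with one {\em switch} for each pair consisting of a
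rule and an output of that rule. We denote the number of nodes by $t$.

Consider a rule with source input $\alpha$ and sink input $\omega$. The template
contains a path from $\alpha$ to $\omega$ whose interior consists of the switches
of the rule. If there are two, the switch of the sink output comes first. For
each output $o$, with switch $s$, it also contains the arc $(o,s)$ if $o$ is a
source and the arc $(s,o)$ if $o$ is a sink.}
\end{defi}

Thus a rule $\{\alpha,\omega\}\Rightarrow\{\alpha',\omega'\}$, with $\alpha'$ a
source and $\omega'$ a sink, contributes
\[
\begin{array}{ccccccc}
\alpha&\longrightarrow&s_1&\longrightarrow&s_2&\longrightarrow&\omega\\
&&\downarrow&&\uparrow&&\\
&&\omega'&&\alpha'&&
\end{array}
\]
No arc of the template enters a source or leaves a sink. There is no path from
$\alpha'$ to $\omega'$ through this rule.

\begin{defi}\label{lift}
{\em For a gate $g$ of type $j$, let
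\[
X_g=\{j-1,j,j+1\},\qquad K_g=\{j,j+1\}.
\]
For a switch $s$ of a rule with inputs of types $j$ and $j+3$, let
\[
X_s=\{j,j+1,j+3,j+4\}.
\]
These are subsets of $\mathbb Z_6$. Let $M\ge12t$ be an integer. The graph
$\Gamma(\Sys,M)$ has a vertex $(u,z)$ for each node $u$ of the template and each
$z\in\langle M\rangle^{X_u}$. The vertices with a given $u$ form the {\em fibre}
of $u$. A {\em block} of a gate $g$ is a set of $M$ vertices of its fibre with
given coordinates in $K_g$. The arcs are as follows.
\begin{description}
\item[(a)] For each arc $(u,u')$ of the template, there is an arc from $(u,z)$ to
$(u',z')$ whenever $z$ and $z'$ agree on $X_u\cap X_{u'}$.
\item[(b)] Every block is complete.
\item[(c)] One further vertex, the {\em apex}, is joined in both directions to
every other vertex.
\end{description}}
\end{defi}

The apex serves only to make the graph strongly connected. The numbers $n$ of
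vertices and $m$ of arcs satisfy
\begin{equation}\label{nm}
M^4\le n\le tM^4,\qquad M^5\le m=O(tM^5).
\end{equation}

We shall use two properties of the coordinate sets. Let $s$ be a switch of a rule
with inputs $\alpha$ and $\omega$. First,
\begin{equation}\label{inputs}
X_s\cap X_\alpha=K_\alpha,\qquad X_s\cap X_\omega=K_\omega,\qquad
X_s=K_\alpha\cup K_\omega .
\end{equation}
So the vertices of the fibre of $s$ correspond to the $M^4$ pairs consisting of a
block of $\alpha$ and a block of $\omega$. Second, let the output $o$ of $s$ have
type $j+1$, and let $g$ be the input of type $j$. Then one of $o,g$ is a source
and the other is a sink, and
\begin{equation}\label{outputs}
X_s\cap X_o=K_g=\{j,j+1\},\qquad K_o=\{j+1,j+2\}.
\end{equation}

We first show that a solution of $\Sys$ gives a sparse factorization.

\begin{thm}[Existence]\label{exist}
If $\Sys$ is solvable, then $\Gamma(\Sys,M)$ has an ordering $\pi$ with
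\[
\size(\pi)=O(tM^5),\qquad \work(\pi)=O(tM^6).
\]
\end{thm}

\begin{pf}
Take an order of the gates which obeys all the rules. Immediately before each
gate insert the switches of which it is the output. List the fibres in this
order, each fibre consecutively, and put the apex last.

The apex is not interior to any low path. A path which avoids the apex consists
of three parts, any of which may be empty: vertices of one block of a source,
then switch vertices of one rule, and then vertices of one block of a sink. We
make three observations about low paths through a given rule with inputs
$\alpha$ and $\omega$.

\begin{description}
\item[Claim 1] No such path leads from the fibre of $\alpha$ to the fibre of
$\omega$.

Some input precedes some output, and hence precedes the switch of that output.
The path has an end in the fibre of that input and an interior vertex in the
fibre of that switch. So it is not low.

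\item[Claim 2] A low path between the fibre of a switch $s$ and the fibre of its
output $o$ is a single arc.

Any interior vertex would lie in the fibre of $o$, which comes after the fibre of
$s$.

\item[Claim 3] If a path through the rule joins two gate vertices and is low,
then its ends agree in a coordinate which depends only on the rule and the two
gates.

By Claim 1, the path joins an output $o$, of type $j+1$ say, and the input $g$ of
type $j$, and it passes only through the switch of $o$. By (\ref{inputs}) and
(\ref{outputs}), every arc of it preserves coordinate $j+1$.
\end{description}

Let $v$ be a switch vertex. Its neighbors in $\Gamma_\pi$ lie among the apex, one
vertex of the other switch of its rule, one block of each input, and, by Claim 2,
$M$ vertices of its own output. Hence
\[
c(v),\ r(v)\le3M+2 .
\]

Let $v$ lie in the fibre of a source $g$, and suppose that $g$ occurs in $d_g$
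rules. Arcs of $\Gamma_\pi$ enter $v$ only from its block and from the apex, so
$c(v)\le M$. Now consider the arcs leaving $v$. A rule with input $g$ accounts
for at most $2M^2$ arcs to switch vertices, by (\ref{inputs}). A rule with output
$g$ accounts for $M^2$ such arcs, by Claim 2. In either case the rule accounts for
at most $M^2$ arcs to sink vertices, by Claims 1 and 3. Hence
\[
c(v)\le M,\qquad r(v)\le M+3d_gM^2 .
\]
For a sink the same bounds hold with $c$ and $r$ interchanged.

There are at most $tM^4$ switch vertices, each gate has $M^3$ vertices, and
$\sum_gd_g\le4t$. Summing the bounds gives the theorem.
\end{pf}

For the converse we must allow orderings which interleave the fibres in any way.
We do so by restricting the ordering to a random copy of the template.

\begin{thm}[Minimality]\label{minim}
If $\Sys$ is not solvable, then every ordering $\pi$ of $\Gamma(\Sys,M)$
satisfies
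\[
\size(\pi)\ge\frac{M^6}{576\,t^3},\qquad \work(\pi)\ge\frac{M^7}{13824\,t^4}.
\]
\end{thm}

\begin{pf}
Let $q=\lfloor M/(6t)\rfloor$, so that $q\ge M/(12t)$. In each block $\beta$,
divide the last $3q$ vertices under $\pi$ into three consecutive groups
$Y_1(\beta),Y_2(\beta),Y_3(\beta)$ of $q$ vertices each. Call the other vertices
of $\beta$ {\em early}, and let $\tau(\beta)$ be the last vertex of $Y_1(\beta)$.
Let $Y$ be the union of all the sets $Y_1(\beta)$ and $Y_2(\beta)$. We shall
prove that
\begin{equation}\label{goal}
\sum_{y\in Y}\bigl(c(y)+r(y)\bigr)\ge\frac{q^2M^4}{4t}.
\end{equation}
This gives the bound on the size. Each $y\in Y$ is joined in both directions to
the $q$ later vertices of the group $Y_3$ of its block. So $c(y),r(y)\ge q$, and
$c(y)r(y)\ge\frac q2\bigl(c(y)+r(y)\bigr)$. Thus (\ref{goal}) also gives the bound
on the work.

Choose $\zeta\in\langle M\rangle^{\mathbb Z_6}$ uniformly at random. For each
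node $u$ of the template, let $v_u$ be the vertex of its fibre whose coordinates
agree with $\zeta$. For a gate $g$, let $\beta_g$ be the block containing $v_g$.
Whenever $(u,u')$ is an arc of the template, $(v_u,v_{u'})$ is an arc of the
graph. We define two kinds of events.
\begin{description}
\item[(A)] For a switch $s$ with output $o$: the vertex $v_o$ is early, and $v_s$
comes after $\tau(\beta_o)$.
\item[(B)] For a rule with inputs $\alpha$ and $\omega$: the vertex $v_s$ precedes
both $\tau(\beta_\alpha)$ and $\tau(\beta_\omega)$, for every switch $s$ of the
rule.
\end{description}

A given $v_g$ fails to be early with probability $3q/M\le1/(2t)$. So with
probability at least $1/2$ all the vertices $v_g$ are early. Suppose that they
are, and order the gates according to the positions of the vertices
$\tau(\beta_g)$. Since $\Sys$ is not solvable, there is a rule in which every
output precedes both inputs. If (A) fails for each switch of this rule, then (B)
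holds for the rule. There are at most $2t$ events in all, so one of them has
probability at least $1/(4t)$.

Suppose first that it is the event (A) for a switch $s$ with output $o$. By
(\ref{outputs}), this event depends only on the five coordinates in
$X_s\cup K_o$, and different values of these coordinates give different pairs
$(\beta_o,v_s)$. So the event holds for at least $M^5/(4t)$ pairs. Take such a
pair, and let $y\in Y_1(\beta_o)$. The vertex $v_o$ precedes $y$, and $y$
precedes $v_s$. If $o$ is a source, then $y,v_o,v_s$ is a low path, and $v_s$ is
counted by $r(y)$. If $o$ is a sink, then $v_s,v_o,y$ is a low path, and $v_s$ is
counted by $c(y)$. The left side of (\ref{goal}) is therefore at least
$qM^5/(4t)$, which suffices.

Suppose now that it is the event (B) for a rule with source input $\alpha$ and
sink input $\omega$. By (\ref{inputs}), this event depends only on the pair
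$(\beta_\alpha,\beta_\omega)$, which is uniformly distributed among $M^4$ pairs.
So it holds for at least $M^4/(4t)$ of them. Take such a pair, and let
$y\in Y_2(\beta_\alpha)$ and $y'\in Y_2(\beta_\omega)$. Again by (\ref{inputs}),
the vertices $v_s$ of the rule form the interior of a path from $y$ to $y'$, and
by (B) this path is low. We obtain at least $q^2M^4/(4t)$ distinct arcs of
$\Gamma_\pi$ with both ends in $Y$. Each is counted at its earlier end, so
(\ref{goal}) holds.
\end{pf}

\begin{thm}\label{main}
Let $\eps>0$. For irreducible M--matrices $A$ of order $n$, it is NP--hard to
distinguish between the following two cases.
\begin{description}
\item[(i)] Some ordering has size at most $n^{5/4+\eps}$ and work at most
$n^{3/2+\eps}$.
\item[(ii)] Every ordering has size at least $n^{3/2-\eps}$ and work at least
$n^{7/4-\eps}$.
\end{description}
Hence, unless P $=$ NP, neither $\size(A)$ nor $\work(A)$ can be approximated in
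polynomial time within $n^{1/4-\eps}$, for any $\eps>0$.
\end{thm}

\begin{pf}
Given a gate system, take $M=t^k$, where $k$ is a large integer depending only on
$\eps$. The graph $\Gamma(\Sys,M)$ can be built in polynomial time. By
(\ref{nm}), $M^4\le n\le M^{4+1/k}$. Since $t\ge2$, any fixed constant times any
fixed power of $t$ is at most $M^\eps$ once $k$ is large. So Theorem \ref{exist}
gives (i) if $\Sys$ is solvable, and Theorem \ref{minim} gives (ii) if it is not.
Now apply Theorem \ref{gates}.
\end{pf}

\section{LU Factorizations of Matrices with Bounded Rows and Columns}

We now show that the hardness does not come from long rows or columns. The
following lemma replaces each vertex by a tree. It is essential that the edges of
the tree can be traversed in both directions. The lower bound then follows as in
the usual proof that contraction does not increase treewidth.

\begin{lem}\label{degree}
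Let $\Gamma$ be a strongly connected graph with $n\ge2$ vertices and $m$ arcs. In
polynomial time one can construct a strongly connected graph $\Gamma'$ with
$4m-n$ vertices, all of indegree and outdegree at most $3$, for which the
following hold.
\begin{description}
\item[(i)] $\size(\Gamma')\ge\size(\Gamma)$ and $\work(\Gamma')\ge\work(\Gamma)$.
\item[(ii)] For every ordering $\pi$ of $\Gamma$ there is an ordering of
$\Gamma'$ whose size and work exceed those of $\pi$ by at most $O(m\log n)$.
\end{description}
\end{lem}

\begin{pf}
For each vertex $v$ take two balanced rooted binary trees $T_v^+$ and $T_v^-$.
Their leaves correspond to the arcs leaving $v$ and to the arcs entering $v$,
respectively. Make $v$ the parent of both roots, and join every parent to each of
its children by arcs in both directions. For each arc $(v,w)$ of $\Gamma$, add an
arc from its leaf in $T_v^+$ to its leaf in $T_w^-$. This is $\Gamma'$. The set
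$B_v$, consisting of $v$ and its two trees, is strongly connected.

(i) Let $\pi'$ be an ordering of $\Gamma'$, with counts $c'$ and $r'$. Let $v^*$
be the last vertex of $B_v$. Order $\Gamma$ according to the positions of the
vertices $v^*$. Suppose that $w$ is counted by $r(v)$. A low path from $v$ to $w$
lifts to a path from $v^*$ to $w^*$ in $\Gamma'$ on which every vertex outside
$B_w$, other than $v^*$, precedes $v^*$. The first vertex of this path which comes
after $v^*$ in $\pi'$ therefore lies in $B_w$, and it is counted by $r'(v^*)$. The
sets $B_w$ are disjoint, so $r'(v^*)\ge r(v)$. In the same way $c'(v^*)\ge c(v)$.

(ii) List all tree nodes first, children before parents, and then the vertices of
$\Gamma$ in the order $\pi$. A path between distinct vertices of $\Gamma$ whose
interior consists of tree nodes corresponds to an arc of $\Gamma$. So the counts
at the vertices of $\Gamma$ are those of $\pi$.

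Let $x$ be a node of $T_v^+$ with $k$ leaves in its subtree. This subtree can be
entered only from the parent of $x$, so $c'(x)=1$. A low path from $x$ to a later
vertex either goes directly to the parent, or leaves the subtree at one of the $k$
leaves and enters a leaf of some $T_w^-$. In the second case it must end at the
first vertex, on the way from that leaf up to $w$, which comes after $x$. Hence
$r'(x)\le k+1$. Symmetric bounds hold in $T_v^-$. The trees have depth
$O(\log n)$, so the numbers $k$ sum to $O(m\log n)$.
\end{pf}

\begin{thm}\label{sparse}
Let $\eps>0$. For irreducible M--matrices of order $n$ with at most four nonzeros
in each row and column, it is NP--hard to distinguish between the following two
cases.
\begin{description}
\item[(i)] Some ordering has size at most $n^{1+\eps}$ and work at most
$n^{6/5+\eps}$.
\item[(ii)] Every ordering has size at least $n^{6/5-\eps}$ and work at least
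$n^{7/5-\eps}$.
\end{description}
Hence, unless P $=$ NP, none of size, work and fill can be approximated in
polynomial time within $n^{1/5-\eps}$ for these matrices, for any $\eps>0$.
\end{thm}

\begin{pf}
Apply Lemma \ref{degree} to $\Gamma(\Sys,M)$, with $M=t^k$ and $k$ large. By
(\ref{nm}), the new graph has between $M^5$ and $O(tM^5)$ vertices. If $\Sys$ is
solvable, it has an ordering of size $O(tM^5\log M)$ and work $O(tM^6)$.
Otherwise the bounds of Theorem \ref{minim} hold for it. This gives (i) and (ii).
The fill differs from the size by at most $4n$.
\end{pf}

\section{LU Factorizations with Little Fill}

When only the fill is counted, the entries of $A$ are free. We can then dispense
with coordinates, and the gap becomes wider.

\begin{thm}\label{fill}
Let $\eps>0$. For irreducible M--matrices $A$ of order $n$, it is NP--hard to
distinguish between $\fil(A)\le n^{1/2+\eps}$ and $\fil(A)\ge n^{1-\eps}$. Hence,
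unless P $=$ NP, the fill cannot be approximated in polynomial time within
$n^{1/2-\eps}$, for any $\eps>0$.
\end{thm}

\begin{pf}
Let $\Sys$ be a system from the proof of Theorem \ref{gates}, and let $M\ge2$.
Replace each node $u$ of its template by a set $V_u$, the union of two disjoint
halves $V_u^1$ and $V_u^2$. Each half has
\[
\begin{array}{ll}
M\mbox{ vertices}&\mbox{for a gate of level $0$ or a switch of a rule of level $2$,}\\
M^2\mbox{ vertices}&\mbox{for a gate of level $1$ or $2$,}\\
1\mbox{ vertex}&\mbox{for a switch of a rule of level $0$ or $1$.}
\end{array}
\]
For a switch $s$ with output $o$, this gives $|V_s^1|\,|V_o^1|=M^2$. The arcs are
as follows.
\begin{description}
\item[(a)] For each arc $(u,u')$ of the template between a switch and an input of
its rule, or between two switches, take all arcs from $V_u$ to $V_{u'}$.
\item[(b)] For each arc $(u,u')$ between a switch and its output, take all arcs
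from $V_u^i$ to $V_{u'}^i$, for $i=1,2$.
\item[(c)] For each gate $g$, make $V_g$ complete.
\item[(d)] For each source $g$ and sink $g'$ of different levels, take all arcs
from $V_g$ to $V_{g'}$.
\item[(e)] Add an apex, joined in both directions to every other vertex.
\end{description}
The number of vertices satisfies $M^2\le n\le2tM^2$.

Suppose that $\Sys$ is solvable, and order the sets $V_u$ and the apex as the
fibres and the apex were ordered in Theorem \ref{exist}. Claims 1 and 2 of that
proof hold unchanged. By Claim 1, a low path from a source to a sink joins gates
of different levels, and its ends are already adjacent by (d). By Claim 2, there
is no fill between a switch and its output. The only fill therefore arises in a
rule with two switches $s_1,s_2$, where it consists of arcs from $V_\alpha$ to
$V_{s_2}$ and from $V_{s_1}$ to $V_\omega$. Such a rule has level $0$, so these are
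at most $8M$ arcs. The fill is thus at most $8tM$.

Suppose that $\Sys$ is not solvable, and let $\pi$ be any ordering. Let $\tau(g)$
be the first vertex of $V_g$, and order the gates accordingly. In some rule every
output precedes both inputs.

If this rule has a switch $s$, with output $o$, such that all of $V_s$ comes after
$\tau(o)$, let $i$ be such that $\tau(o)\in V_o^i$. Then $\tau(o)$ is the interior
vertex of a low path between any vertex of $V_o^{3-i}$ and any vertex of $V_s^i$.
These $M^2$ pairs are not adjacent in the graph, so they are all filled.

Otherwise each switch of the rule has a vertex which precedes all of
$V_\alpha\cup V_\omega$, where $\alpha$ and $\omega$ are the inputs. Then every
pair in $V_\alpha\times V_\omega$ is joined by a low path. None of these pairs is
an arc, since $\alpha$ and $\omega$ have the same level.

In both cases $\fil(\pi)\ge M^2$. Now take $M=t^k$ with $k$ large.
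\end{pf}

\section{Block Triangular Orderings with a Guarantee}

Since $n\le\size(\pi)\le n^2$, every ordering approximates the size within a
factor $n$. In this section we reduce the factor to $O(\sqrt n\log^2n)$.

The ordering is a recursive bordered block triangular form, as used in
\cite{EL} and \cite{KU}. The borders are found by the region growing method of
Leighton and Rao, \cite{LR}. As in \cite{AKR}, we compare them with the unknown
optimal ordering. We begin with two lemmas.

\begin{lem}\label{sepexists}
Every graph $\Gamma$ with $n$ vertices has a set $Z$ of at most
$2\sqrt{\size(\Gamma)}$ vertices such that each class of $\Gamma-Z$ has at most
$n/2$ vertices.
\end{lem}

\begin{pf}
We may assume that $\Gamma$ has a class with more than $n/2$ vertices. Take an
ordering $\pi$ of least size. Let $v$ be the first vertex such that the subgraph
induced by $v$ and its predecessors has a class $C$ with $|C|>n/2$. Then $v\in C$.

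Let $I$ and $O$ be the sets counted by $c(v)$ and $r(v)$. If $u\in I$ and
$w\in O$, then $u=w$ or $(u,w)$ is an arc of $\Gamma_\pi$. So
$|I|\,|O|\le\size(\Gamma)$. Reversing all arcs if necessary, we may assume that
$|O|\le\sqrt{\size(\Gamma)}$. Put $Z=O\cup\{v\}$.

Let $R$ be the set of vertices to which $v$ has access in the subgraph above. Then
$C\subseteq R$, and every arc leaving $R$ ends in $O$. So a class of $\Gamma-Z$ is
either disjoint from $R$ or contained in $R\setminus\{v\}$. In the first case it
has fewer than $n/2$ vertices. In the second it consists of predecessors of $v$,
and has at most $n/2$ vertices by the choice of $v$.
\end{pf}

\begin{lem}\label{sepfind}
Given a strongly connected graph $\Gamma$ with $n$ vertices, one can find in
polynomial time a set $Z$ of at most $32\ln(n+1)\sqrt{\size(\Gamma)}$ vertices
such that each class of $\Gamma-Z$ has at most $7n/8$ vertices.
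\end{lem}

\begin{pf}
For vertex weights $x_v\ge0$, let $d(u,v)$ be the least weight of a path from $u$
to $v$, both ends included. Minimize $s=\sum_vx_v$ subject to
\[
\sum_v\min\{1,\ d(u,v)+d(v,u)\}\ge n/2\qquad\mbox{for every }u .
\]
With auxiliary variables for the distances, this is a linear program of polynomial
size. The indicator of the set in Lemma \ref{sepexists} is feasible, so the optimum
satisfies $0<s\le2\sqrt{\size(\Gamma)}$.

For each $u$, at least $n/4$ vertices $v$ have $d(u,v)+d(v,u)\ge1/4$. Hence one of
the sets $\{v:d(u,v)<1/8\}$ and $\{v:d(v,u)<1/8\}$ has at most $7n/8$ elements.

We now delete vertices in rounds. Choose a remaining vertex $u$. Suppose that the
first of these two sets is the small one; otherwise argue with all arcs reversed.
Let $d'\ge d$ be the distance in the remaining graph, and for $0\le\rho<1/8$ put
\[
B_\rho=\{v:d'(u,v)\le\rho\},\qquad
S_\rho=\{v:d'(u,v)-x_v\le\rho<d'(u,v)\}.
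\]
Then $|B_\rho|\le7n/8$ and $u\in B_\rho\cup S_\rho$. Every remaining arc which
leaves $B_\rho$ ends in $S_\rho$.

The function $F(\rho)=s/n+\int_0^\rho|S_\sigma|\,d\sigma$ is at most $s/n$ plus
the weight of $B_\rho\cup S_\rho$, and so it is at most $(n+1)F(0)$. It follows
that $|S_\rho|\le8\ln(n+1)F(\rho)$ for some $\rho<1/8$, and hence that
\[
|S_\rho|\le8\ln(n+1)\Bigl(\frac sn+\sum_{v\in B_\rho\cup S_\rho}x_v\Bigr).
\]
Only $O(n)$ values of $\rho$ need be tried. Add $S_\rho$ to $Z$ and delete
$B_\rho\cup S_\rho$.

There are at most $n$ rounds, so $|Z|\le16s\ln(n+1)$. A class of $\Gamma-Z$ is
contained in the set $B_\rho$ of the first round which deletes any of its
vertices.
\end{pf}

\begin{str}\label{strategy}
{\em To order a graph $\Gamma$, proceed as follows.
\begin{description}
\item[(i)] List its classes so that no arc goes from a later class to an earlier
one. Each class will occupy consecutive positions.
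\item[(ii)] For each class $C$, apply Lemma \ref{sepfind} to the subgraph
$\Gamma[C]$ induced by $C$, and obtain a set $Z_C$.
\item[(iii)] Within $C$, order $\Gamma[C]-Z_C$ by this same strategy, and place
$Z_C$ last.
\end{description}}
\end{str}

\begin{thm}\label{approx}
For every graph $\Gamma$ with $n\ge2$ vertices, Strategy \ref{strategy} produces
in polynomial time an ordering $\pi$ with
\[
\size(\pi)=O(\sqrt n\log^2n)\cdot\size(\Gamma).
\]
In particular, for a nonsingular or irreducible M--matrix $A$ it finds a
permutation matrix $P$ for which the triangular factors of $PAP^T$ have within
$O(\sqrt n\log^2n)$ of the least possible number of nonzeros.
\end{thm}

\begin{pf}
Put $\Phi=\size(\Gamma)$. The classes met in the recursion form a forest under
inclusion, of depth $O(\log n)$. Every vertex lies in exactly one of the sets
$Z_C$. For such a class $C$, let $W_C$ be the union of the sets $Z_{C'}$ over the
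proper ancestors $C'$ of $C$. All of $W_C$ comes after $C$.

\begin{description}
\item[Claim] In $\Gamma-W_C$, a vertex outside $C$ which has access to $C$
precedes $C$, and a vertex outside $C$ to which $C$ has access follows $C$.

For the classes of $\Gamma$ this holds by (i). Let $C$ have parent $C'$, and
assume the claim for $C'$. It then holds for $C$ at all vertices outside $C'$. A
path in $\Gamma-W_C$ between two vertices of $C'$ stays inside $C'$, because a
vertex outside $C'$ on it would both precede and follow $C'$. So it is a path in
$\Gamma[C']-Z_{C'}$, and (i) applies again.
\end{description}

Let $v\in Z_C$. A low path from a later vertex to $v$ has no interior vertex in
$W_C$. By the claim, it therefore starts in $Z_C\cup W_C$. Restricting an ordering
to an induced subgraph creates no new low paths, so $\size(\Gamma[C'])\le\Phi$ for
every $C'$. Lemma \ref{sepfind} now gives $c(v)=O(\sqrt\Phi\log^2n)$. Since
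$n\le\Phi$,
\[
\sum_vc(v)=O(n\sqrt\Phi\log^2n)=O(\sqrt n\,\Phi\log^2n).
\]

By the claim, every arc which leaves $C$ ends at a vertex after $C$. So a low path
from $v$ ends as soon as it leaves $C$. Let $m_C$ be $|C|$ plus the number of arcs
which start in $C$. Then
\[
r(v)\le\min(n,m_C)\le\sqrt{n\,m_C}.
\]
The classes at a given depth are disjoint. Summing over them, we therefore have
$\sum_Cm_C\le\Phi$ and $\sum_C\size(\Gamma[C])\le\Phi$. By Lemma \ref{sepfind} and
the Cauchy--Schwarz inequality,
\[
\sum_C|Z_C|\sqrt{n\,m_C}
=O(\sqrt n\log n)\sum_C\sqrt{\size(\Gamma[C])\,m_C}
=O(\sqrt n\,\Phi\log n).
\]
Summing over the $O(\log n)$ depths gives
$\sum_vr(v)=O(\sqrt n\,\Phi\log^2n)$. The last assertion of the theorem follows
from Lemma \ref{pattern}.
\end{pf}

\begin{rem}
{\em Let $\gamma$ be the infimum of the exponents for which the size can be
approximated within $O(n^\gamma)$ in polynomial time. If P $\ne$ NP, Theorems
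\ref{main} and \ref{approx} give $1/4\le\gamma\le1/2$. For matrices with at most
four nonzeros in each row and column, the corresponding exponent lies between
$1/5$ and $1/2$. By \cite{AKR}, it drops to $0$ if the pattern is also required to
be symmetric.}
\end{rem}

\end{document}
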